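\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wev}{\mathcal{W}^{\mathrm{ev}}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}

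\title{Unitarity of the even spin $\mathcal W_\infty$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all parameters at which the simple quotient of the universal even spin $\W_\infty$-algebra $\Wev(c,\lambda)$ is a unitary vertex operator algebra.

Our first result is an obstruction. Away from certain curves, $\Wev(c,\lambda)$ contains a bilocal field whose correlation functions are given by a Knizhnik--Zamolodchikov equation. Unitarity then forces a specialization of the Kauffman polynomial to be reflection positive. Our second result is a free field construction that produces an infinite series of unitary points from a single one.

It follows that the unitary locus consists of the unitary Virasoro algebras, two series of free field orbifolds, countably many arcs, and four discrete families. One discrete family is indexed by the Jones values below $2$, and another comes from a single exceptional point of the Kauffman polynomial.
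\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a simple Lie algebra of type $B$, $C$ or $D$. The principal $\W$-algebra of $\mathfrak g$, or in type $D$ its $\Z_2$-orbifold, has strong generators in even conformal weights only. In their work on higher spin holography, Candu, Gaberdiel, Kelm and Vollenweider \cite{CGKV} proposed that all these algebras are quotients of one two-parameter algebra. It was constructed by Kanade and Linshaw \cite{KL} and is denoted by $\Wev(c,\lambda)$. It is freely generated of type $\W(2,4,6,\dots)$, and it is generated by a conformal vector $L$ of central charge $c$ and a primary vector $W^4$ of weight four. Its quotients also include the orthosymplectic $Y$-algebras of Gaiotto and Rap\v c\'ak \cite{GR} studied in \cite{CL2}. For $(c,\lambda)\in\C^2$ we write $\W_{c,\lambda}$ for its simple quotient.

The simple Virasoro algebra is unitary if and only if
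\begin{equation}\label{eq:FQS}
c\geq1\qquad\text{or}\qquad c=1-\frac{6}{j(j+1)},\quad j\in\Z_{\geq2},
\end{equation}
by the theorems of Friedan--Qiu--Shenker and Goddard--Kent--Olive \cite{FQS,GKO}. In this paper we solve the same problem for $\W_{c,\lambda}$.

\subsection{The unitary locus}
For $x\in\C$ and $\kappa=\theta(1-\theta)\neq0$, set $\tau=x^3/\kappa$ and
\begin{equation}\label{eq:par}
c=\frac{(x+1)(x^2-x+\kappa)}{2\kappa},\qquad
\lambda=\frac{(2c-1)(19c-34)-6(3c+2)\tau}{7(c-1)(5c+22)\bigl(7(2c-1)-6\tau\bigr)}.
\end{equation}
This is the parametrization of Proch\'azka \cite[Section 2]{Pr}. His variables are
$(\mu_1,\mu_2,\mu_3)=(-x/\theta,\,-x/(1-\theta),\,x)$.

\begin{theorem}\label{thm:main}
The vertex operator algebra $\W_{c,\lambda}$ is unitary if and only if either
\begin{enumerate}
\item $c\in\{0,\frac12,1\}$ or $49\lambda^2(c-1)(c-25)=1$, and $c$ satisfies \eqref{eq:FQS},
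\end{enumerate}
or else $c>1$ and one of the following holds.
\begin{enumerate}
\setcounter{enumi}{1}
\item $2c\in\Z$ and $\lambda=\frac{19c-34}{49(c-1)(5c+22)}$, or $c\in\Z$ and $\lambda=\frac{3c+2}{7(c-1)(5c+22)}$.
\item $(c,\lambda)$ is given by \eqref{eq:par} with $x\in\Z_{\geq2}$ and $\kappa>0$, or with $0<\theta<1$ and $x=2n\pm\theta$, $n\in\Z_{\geq1}$.
\item $(c,\lambda)$ is given by \eqref{eq:par} with
\[
\theta=\frac1{a+b},\qquad x=2n-\frac a{a+b},\qquad n\in\Z_{\geq0},
\]
where $(a,b)$ or $(b,a)$ is one of
\begin{equation}\label{eq:list}
\begin{aligned}
&\textup{(i)}\ (i,j),\quad i,j\in\Z_{\geq2},&\qquad
&\textup{(ii)}\ \bigl(2,j+\tfrac12\bigr),\quad j\in\Z_{\geq1},\\
&\textup{(iii)}\ \Bigl(\frac{j-3}{j-1},\frac{j+3}{j-1}\Bigr),\quad j\in\Z_{\geq4},&
&\textup{(iv)}\ \Bigl(\frac53,\frac53\Bigr).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

In case (1) the vector $W^4$ vanishes in $\W_{c,\lambda}$, which is then the simple Virasoro algebra. Case (2) is realized in the $O(m)$-orbifolds of $m$ free fermions and of $m$ free bosons.

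\subsection{Earlier results}
Several parts of this list were known to be unitary. Carpi, Tanimoto and Weiner \cite{CTW} proved by free field methods that the $\W_3$-algebra is unitary for $c\geq2$. Kac, M\"oseneder Frajria and Papi \cite{KMP2} recently obtained half-lines of unitary central charges for all principal $\W$-algebras, and for the principal $\W$-superalgebras of $\osp(1|2n)$ and $\osp(2|2n)$. The arcs in (3) belong to $\so_{2n}$, $\so_{2n+1}$ and these two superalgebras. The points of (4) with $n=0$ are compact cosets \cite{GKO}, among them the discrete series of type $D$ \cite{ACL}. The points with $n=1$ and $a\in\Z$ belong to cosets of the unitary minimal $\W$-algebras of \cite{KMP1}.

To our knowledge, the necessity in Theorem \ref{thm:main} is new, and so are the discrete families for general $n$. For instance, (iv) gives a series of unitary algebras with central charges $\frac87,\frac{40}7,96,\dots$. Its first member belongs to the $\Z_5$-parafermion algebra.

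\subsection{Bilocal fields and the Kauffman polynomial}
The proof of \eqref{eq:FQS} rests on the Kac determinant. For $\Wev(c,\lambda)$ the zeros of this determinant are the subject of a conjecture \cite{Pr}, and we do not use them. Our obstruction is the following, see Theorem \ref{thm:RP}.

\begin{theorem}\label{thm:intro2}
Let $(c,\lambda)$ be given by \eqref{eq:par} with $c>1$, $\kappa>0$, $x>-1$ and $x\pm\theta\notin\Z$. Suppose that $\W_{c,\lambda}$ is unitary and that $W^4\neq0$ in it. Then the Kauffman polynomial with parameters $q=e^{\pi i\theta}$ and $\rho=e^{-\pi ix}$ is reflection positive.
\end{theorem}

It is a classical principle that unitary superselection sectors have positive Markov traces \cite{FRS}. Here no module other than the vacuum is assumed to be unitary. We work with the part of the operator product of two degenerate fields that lies in $\Wev(c,\lambda)$ itself, and we recover the link invariant from the boundary behaviour of its correlation functions. Positivity of a bilocal field was used for an integrality theorem in four dimensions in \cite{NST}.

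Positive Markov traces for the Kauffman polynomial were studied by Wenzl \cite{We}. In \eqref{eq:list}, the pairs (i) are his orthogonal series and the pairs (iii) give the Jones values \cite{J1}. The pair (iv) is the special point of index $5$, cf.\ \cite{J2,BJ}. Since the degenerate cases matter for us, we derive the list directly.

\subsection{Outline}
Section \ref{sec:Wev} collects the results on $\Wev(c,\lambda)$ that we use and reduces the problem to real parameters with $c>1$. In Section \ref{sec:bilocal} we construct the bilocal field and compute its correlation functions. We also give a free field realization that relates the parameters $x$ and $x+2$. Section \ref{sec:Kauffman} proves Theorem \ref{thm:intro2} and derives \eqref{eq:list}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}.

\section{The even spin $\W_\infty$-algebra}\label{sec:Wev}

\subsection{Structure constants and quotients}
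The structure constants of $\Wev(c,\lambda)$ are real polynomials in $c$ and $\lambda$. Write $W^4_{(7)}W^4=\sN\vac$, and let $\sC$ be the coefficient of $W^4$ in $W^4_{(3)}W^4$ with respect to the basis $W^4$, ${:}LL{:}$, $\partial^2L$.

\begin{theorem}[{\cite[Section 3, Theorem 8.1]{KL}, see also \cite[Section 2]{Pr}}]\label{thm:KL}
We have
\begin{equation}\label{eq:NC}
\frac{\sN}{\sC^2}=\frac{c(5c+22)\bigl(1-49\lambda^2(c-1)(c-25)\bigr)}{84672\,\lambda^2(c-1)(2c-1)(c+24)}.
\end{equation}
The polynomial $\sN$ vanishes exactly when $c\in\{0,1,\frac12,-24,-\frac{22}5\}$ or $49\lambda^2(c-1)(c-25)=1$. In that case $\W_{c,\lambda}$ is the simple Virasoro algebra.

If $\sN(c,\lambda)\neq0$ and $\lambda'\neq\lambda$, then $\W_{c,\lambda}\simeq\W_{c,\lambda'}$ if and only if
\begin{equation}\label{eq:W24}
\lambda'=-\lambda,\qquad 441(c-1)^2(5c+22)^2\lambda^2=c^2-172c+196.
\end{equation}
\end{theorem}

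Let $F(m)$ be the vertex superalgebra of $m$ free fermions, with $\psi_i(z)\psi_j(w)\sim\delta_{ij}(z-w)^{-1}$. Let $H(m)$ be the Heisenberg vertex algebra of rank $m$. We normalize the level of $\so_m$ so that $F(m)$ has level one. Thus level $k$ of $\so_3$ is level $2k$ of $\mathfrak{sl}_2$. In the coordinates \eqref{eq:par}, the truncation curves computed in \cite{KL,CL2} are lines, cf.\ \cite{Pr}.

\begin{theorem}[\cite{KL,CL2}]\label{thm:curves}
For generic $k$, each of the following algebras is a quotient of $\Wev(c,\lambda)$ at the indicated parameters.
\begin{enumerate}
\item $\Com\bigl(V^{k+1}(\so_m),V^k(\so_m)\otimes F(m)\bigr)^{O(m)}$ for $m\geq3$, at $\theta=\frac1{k+m-1}$ and $x=-(m-1)\theta$.
\item $\Com\bigl(V^k(\so_m),V^k(\so_{m+1})\bigr)^{O(m)}$ for $m\geq2$, at $\theta=\frac{-1}{k+m-2}$ and $x=1+(m-1)\theta$.
\item $\W^k(\so_{2n})^{\Z_2}$ for $n\geq5$, at $x=2n-1$ and $\kappa=-\frac{k+2n-2}{(k+2n-3)^2}$.
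\item The $\Z_2$-orbifold of the Heisenberg coset of $V^k(\mathfrak{sl}_2)$, at $\theta=\frac2{k+2}$ and $x=2\theta-1$.
\end{enumerate}
\end{theorem}

\subsection{Real parameters}
We also use the coordinates $(h,c)$, which are related to $(x,\kappa)$ by
\[
x=2h-1,\qquad \kappa=\frac{hx(x-1)}{c-h},\qquad \tau=\frac{x^2(c-h)}{h(x-1)}.
\]
For $c>1$, formula \eqref{eq:par} expresses $\lambda$ as an invertible M\"obius transformation of $\tau\in\mathbb P^1$. We call $(h,c)\in\R^2$ a \emph{good point} if $h>0$, $c>1$, $c\neq h$, the value of $\lambda$ is finite, and $\sN(c,\lambda)\neq0$. On the lines $h=\frac12$ and $h=1$ we have $\kappa=0$, and $\tau=0$ and $\tau=\infty$ respectively. There $\lambda$ takes the two values in Theorem \ref{thm:main} (2).

\begin{lemma}\label{lem:real}
Every real $(c,\lambda)$ with $c>1$ and $\sN\neq0$ comes from a good point at which either $h\in\{\frac12,1\}$ or $\kappa>0$. At a good point with $\kappa>0$, choose $\theta$ with $\re\theta\leq\frac12$. Then
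\begin{equation}\label{eq:range}
x>1,\qquad\text{or}\qquad \theta\in\R\ \text{ and }\ \theta-1<x<-\theta.
\end{equation}
\end{lemma}
\begin{proof}
The pair $(c,\lambda)$ determines $\tau\in\R\cup\{\infty\}$, and we may assume $\tau\neq0,\infty$. The polynomial $y^3-(2c-1-\tau)y^2-\tau$ takes the values $-2c$, $-\tau$, $2-2c$ at $y=-1,0,1$. So it has a root $x>1$ if $\tau>0$, and a root $x\in(-1,0)$ if $\tau<0$. Then $\kappa=x^3/\tau$ is positive and \eqref{eq:par} holds. The last assertion follows from
$2\kappa(c-1)=(x-1)(x+\theta)(x+1-\theta)$.
\end{proof}

\subsection{Unitarity}
Our vertex operator algebras satisfy $V=\bigoplus_{n\geq0}V_n$, $V_0=\C\vac$ and $L_1V_1=0$. They carry a unique invariant bilinear form with $(\vac,\vac)=1$. We call $V$ \emph{unitary} if it has a real form, containing the conformal vector, on which this form is positive definite. This is equivalent to the definitions in \cite{DL,CKLW}. Elements of the real form are called real vectors.

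Let $\langle v\rangle$ be the coefficient of $\vac$ in $v$. The correlation function $\langle u_1(z_1)\cdots u_r(z_r)\rangle$ is the rational function with expansion $\langle Y(u_1,z_1)\cdots Y(u_r,z_r)\vac\rangle$. Invariance of the form and $Y(u,1)\vac=e^{L_{-1}}u$ give
\begin{equation}\label{eq:line}
(-1)^{\wt u}\langle Y(u,1)v\rangle=(e^{L_1}u,e^{L_1}v).
\end{equation}
The left-hand side involves the grading but not the conformal vector. This gives the following form of an idea from \cite{BS,CTW}; see also \cite{KMP2}.

\begin{lemma}\label{lem:transfer}
Let $V$ be simple and generated by homogeneous vectors $u_i$, one of which is the conformal vector. Suppose that some unitary $U$ contains real vectors with the same weights and correlation functions as the $u_i$. Then $V$ is unitary.
\end{lemma}
\begin{proof}
Let $V_\R$ be the real vertex subalgebra generated by the $u_i$. On $V_\R$, the left-hand side of \eqref{eq:line} can be computed in $U$, so it is real and positive semidefinite. Since $e^{L_1}$ is a bijection of $V_\R$, the invariant form of $V$ is also real and positive semidefinite on $V_\R$. It is non-degenerate on $V$. Hence $V_\R\cap iV_\R=0$ and the form is positive definite on $V_\R$.
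\end{proof}

\begin{lemma}\label{lem:reduce}
If $\W_{c,\lambda}$ is unitary and $\sN\neq0$, then $c>1$ and $\lambda\in\R$.
\end{lemma}
\begin{proof}
We have $c>0$ and $c\neq1$. The primary vectors of weight four form a line, which is spanned by a real vector. If $c<1$, then by \cite{FQS} there are integers $j\geq3$ and $t$ with $4=(t^2-1)/(4j(j+1))$. This means $t^2=(4j+2)^2-3$, which is impossible. So $c>1$.

Computing with the real primary vector gives $\sC^2/\sN\geq0$. The real form also gives $\W_{c,\lambda}\simeq\W_{c,\bar\lambda}$. If $\lambda\notin\R$, then \eqref{eq:W24} holds with $\lambda^2<0$, and \eqref{eq:NC} becomes
\[
\frac{\sC^2}{\sN}=\frac{216(c+24)(c^2-172c+196)}{c(2c-1)(5c+22)(7c+68)}<0.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:limits}
There are homomorphisms from $\Wev(c,\lambda)$
\begin{enumerate}
\item to $F(m)^{O(m)}$, at $(h,c)=(\frac12,\frac m2)$ with $m\geq3$;
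\item to $H(m)^{O(m)}$, at $(h,c)=(1,m)$ with $m\geq2$;
\item to $L_k(\mathfrak{sl}_2)$, at $\theta=\frac2{k+2}$ and $x=2\theta-1$ with $k\in\Z_{\geq5}$.
\end{enumerate}
In all three cases $\W_{c,\lambda}$ is unitary.
\end{lemma}
\begin{proof}
We specialize families (1), (2) and (4) of Theorem \ref{thm:curves}. As $k\to\infty$, the first two degenerate to the stated orbifolds \cite[Theorem 6.10]{CL1}. In each case $c$ and $\lambda$ have finite limits. Choose the weight four primary vector $u$ of the coset to be real, and regular and non-zero at the limit. There $(u,u)>0$, because the form is positive definite in weight four. The image of $W^4$ is $tu$ with $t^2=\sN/(u,u)$, so $t$ is regular and the homomorphism specializes. Unitarity follows from Lemma \ref{lem:transfer}.
\end{proof}

\section{The bilocal field}\label{sec:bilocal}

\subsection{Minimal modules}
Define rational functions of $(h,c)$ by
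\begin{gather*}
p_s=(s-1-x)(s-2-x)+\kappa=(s-1-x-\theta)(s-2-x+\theta),\\
K=(4h-1)^2+(c-1)(2h+1)=\frac{hx(x-1+3\theta)(x+2-3\theta)}{\kappa},\qquad
G=\kappa+h(h+1),\\
w=\frac{KG}{5c+22},\qquad A=\frac{(16h+5c)G}{h(5c+22)},\qquad B=\frac{(32h-44)G}{5c+22},\\
\widehat\sN=\frac{c\,p_4w}{2h},\qquad
\widehat\sC=20A+8B-\frac{16w}h-\frac{2p_4(42h+4-c)}{5c+22}.
\end{gather*}
The factors of the Virasoro Kac determinant up to level three are $h$, $K$ and $(c-h)G/h$. Substitution in \eqref{eq:par} gives
\begin{equation}\label{eq:Vircurve}
1-49\lambda^2(c-1)(c-25)=\frac{24(2c-1)(c+24)\,KGp_4}{h(c-1)(5c+22)^2(x^2+7\kappa-7)^2}.
\end{equation}

Let $\Wev(c,\lambda)\to U$ be a homomorphism of vertex operator algebras that is bijective in weights $\leq4$. By a \emph{minimal module} we mean a $U$-module $M=\bigoplus_{j\geq0}M_{h+j}$ with two properties. First, $M_h=\C\phi$, and for $j\leq3$ the space $M_{h+j}$ is spanned by Virasoro descendants of $\phi$. Second, $M$ comes with an intertwining operator $\mathcal Y$ of type $\binom U{M\ M}$ such that
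\[
\mathcal Y(\phi,z)\phi=\sum_{s\geq0}\Psi_sz^{s-2h},\qquad \Psi_s\in U_s,\quad \Psi_0=\vac.
\]
The null vectors of such modules were studied in \cite{CGKV,Pr}. We use them to determine the $\Psi_s$.

\begin{lemma}\label{lem:minimal}
Let $M$ be a minimal module with $hc(c-h)(5c+22)KG\neq0$. There is a non-zero multiple $W$ of $W^4$ such that
\begin{equation}\label{eq:rec}
\begin{gathered}
\Psi_0=\vac,\qquad \Psi_1=0,\qquad\Psi_2=\frac{2h}cL,\qquad\Psi_3=\frac hc\partial L,\\
s\,p_s\Psi_s=W_{(1)}\Psi_{s-2}+\sum_{j=1}^sR_{s,j}\Psi_{s-j}\qquad(s\geq4).
\end{gathered}
\end{equation}
Here the $R_{s,j}$ are universal polynomials in $L_{-1},L_{-2},\dots$ with coefficients in $\mathbb Q[h,A,B]$. The constants $\sN$ and $\sC$, computed for $W$ in place of $W^4$, are $\widehat\sN$ and $\widehat\sC$.
\end{lemma}
\begin{proof}
The first line of \eqref{eq:rec} follows from Virasoro covariance. Write $W_n=W_{(n+3)}$ for any multiple $W$ of $W^4$, so that $[L_j,W_n]=(3j-n)W_{j+n}$. As the Kac determinant does not vanish, these relations determine $W_{-j}\phi$ for $j\leq3$ in terms of $W_0\phi$. If $W_0\phi=0$, then $W_{(j)}\phi=0$ for all $j\geq0$. This gives $W_{(1)}\Psi_2=0$, that is, $W=0$. So we can scale $W^4$ to a vector $W$ with $W_0\phi=w\phi$. Solving the linear equations, we get
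\begin{gather*}
W_{-1}\phi=\frac{2w}hL_{-1}\phi,\qquad W_{-2}\phi=(AL_{-1}^2+BL_{-2})\phi,\\
W_{-3}\phi=(L_{-1}^3+A'L_{-2}L_{-1}+B'L_{-3})\phi,
\end{gather*}
where $A'=2A-2h-2$ and $B'=\frac12(3B-hA')$.

Insert these formulas in
\[
W_{(1)}\mathcal Y(\phi,z)\phi=z\mathcal Y(W_{-3}\phi,z)\phi+\mathcal Y(W_{-2}\phi,z)\phi+\mathcal Y(\phi,z)W_{-2}\phi.
\]
The Virasoro Ward identities turn the right-hand side into a differential operator applied to $\mathcal Y(\phi,z)\phi$, with coefficients polynomial in the $L_{-j}$, $j\geq1$. The part that contains no $L_{-j}$ sends $z^t$ to $z^{t-2}$ times
\begin{multline*}
t(t-1)(t-2)+A't(h-t+1)-B'(2h-t)+2At(t-1)+2B(h-t)\\
=(t+2h)(t^2-t+\kappa).
\end{multline*}
For $t=s-2h$ this equals $sp_s$, which proves \eqref{eq:rec}.

In particular, $p_4\Psi_4-\frac{2h}cW$ is a Virasoro descendant of $\vac$. Since $(W,\Psi_4)=w$, the norm of $W$ is $\widehat\sN$.

Finally, let $f(z)$ be the coefficient of $\phi$ in $z^4W(1)W(z)\phi$. It is a rational function, invariant under $z\mapsto1/z$, whose only pole is at $z=1$ and has order at most $8$. Thus $f=w^2+\sum_{j=1}^4a_jz^j(1-z)^{-2j}$. Expansion at $z=0$ gives $a_1=8w^2/h$ and $2a_1+a_2=w(20A+8B)$. Let $\sC_W$ be the constant $\sC$ for $W$. The operator product expansion at $z=1$ gives
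\[
a_2=\sC_W\,w+\frac{4h(42h+4-c)}{c(5c+22)}\widehat\sN.
\]
Comparing the two expressions for $a_2$ yields $\sC_W=\widehat\sC$.
\end{proof}

Now consider $\Wev(c,\lambda)$ over the field $\C(h,c)$. Put $W=(\widehat\sC/\sC)W^4$ and \emph{define} $\Psi_s$ by \eqref{eq:rec}. At a general point, Lemma \ref{lem:minimal} shows that these vectors map to the vectors $\Psi_s$ of any minimal module of weight $h$. We call
\[
\Psi(z_1,z_2)=\sum_{s\geq0}(z_1-z_2)^s\,Y(\Psi_s,z_2)
\]
the \emph{bilocal field}. Its correlation functions
\[
H_r(z_1,\dots,z_{2r})=\langle\Psi(z_1,z_2)\cdots\Psi(z_{2r-1},z_{2r})\rangle
\]
are formal power series in $\epsilon_i=z_{2i-1}-z_{2i}$. Their coefficients are rational in the $z_{2i}$ and in the parameters.

\subsection{Correlation functions}
Set $m=1-x/\theta$. Let $\mathcal B_r$ be the vector space with basis the perfect matchings $D$ of $\{1,\dots,2r\}$. Give it the bilinear form for which $(D,D')$ is $m$ to the power of the number of loops of $D\cup D'$. The Brauer algebra with loop value $m$ acts on $\mathcal B_r$. Let $s_{ij}$ and $e_{ij}$ be its transpositions and contractions, and put $t_{ij}=s_{ij}-e_{ij}$. These operators are self-adjoint, and $(t_{ij}^2-1)(t_{ij}+m-1)=0$.

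For a positive integer $m$, the space $\mathcal B_r$ maps onto the $O(m)$-invariants in $(\C^m)^{\otimes2r}$. This map respects the forms, and $t_{ij}$ becomes the split Casimir operator. The correlation function of $2r$ free fermions is the image of
\[
\Pf(z)=\sum_D\sgn(D)\prod_{\{i<j\}\in D}(z_i-z_j)^{-1}\,D.
\]

Consider the Knizhnik--Zamolodchikov equations
\begin{equation}\label{eq:KZ}
d\xi=-\theta\sum_{i<j}t_{ij}\,d\log(z_i-z_j)\,\xi,\qquad
d\eta=\theta\sum_{i<j}t_{ij}\,d\log(z_i-z_j)\,\eta.
\end{equation}
The pairing $(\xi,\eta)$ of two solutions is constant. Let $D_0$ be the matching with pairs $\{2i-1,2i\}$. Then $-\theta t_{2i-1,2i}D_0=-xD_0$, and $(t_{j,2i-1}+t_{j,2i})D_0=0$ for all other $j$. The operator $n-x+\theta t_{2i-1,2i}$ has eigenvalues among $n$ and $n-x\pm\theta$. Hence, if $x\pm\theta\notin\Z_{>0}$, the first equation has a unique solution
\[
\xi=\prod_i\epsilon_i^{-x}\cdot\tilde\xi,\qquad \tilde\xi=D_0+O(\epsilon).
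\]
The series $\tilde\xi$ converges for small $\epsilon$. Its coefficients are rational in $(\theta,m)$ and regular under the stated condition.

\begin{proposition}\label{prop:KZ}
As an identity of rational functions of the parameters,
\begin{equation}\label{eq:H}
H_r=m^{-r}\,\epsilon_1\cdots\epsilon_r\,(\tilde\xi,\Pf).
\end{equation}
\end{proposition}
\begin{proof}
Let $m$ be a positive integer, $k$ irrational and $\theta=1/(k+m-1)$. Then
\[
V^k(\so_m)\otimes F(m)=\bigoplus_\nu V^{k+1}(\nu)\otimes C_\nu.
\]
Here $\nu$ runs over the irreducible $O(m)$-modules and $V^{k+1}(\nu)$ is the Weyl module. Up to a shift, $C_\nu$ has the character of $\operatorname{Hom}_{O(m)}(\nu,F(m))$. The vertex operators are sums of tensor products of intertwining operators \cite[Theorem 2.10]{ADL}.

We have $\psi_i=v_i\otimes\phi$, where $v_i\in\C^m$ and $\phi\in C_{\C^m}$ has weight $\frac12(1-(m-1)\theta)=h$. The component of $\psi_i(z)\psi_j$ with trivial $\nu$ has the form
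\begin{equation}\label{eq:GKO}
z^x\bigl(\delta_{ij}\vac+O(z)\bigr)\otimes\sum_{s\geq0}\Psi^{m,k}_sz^{s-2h}.
\end{equation}
The other components belong to the traceless symmetric square and to the exterior square. Their affine factors start with $z^{\theta}$ and $z^{-\theta}$.

Expand $\Pf$ in the $\epsilon_i$ and decompose each pair of fermions in this way. This writes $\Pf$ as a sum of scalar series times affine correlation functions $\eta$, which solve the second equation in \eqref{eq:KZ}. Since $(\xi,\eta)$ is constant and $\theta$ is irrational, it vanishes unless all exponents of $\eta$ equal $x$. In that case it is the pairing of the leading coefficients. This pairing is $m^r$ if all $r$ components are trivial, and zero otherwise. Therefore the correlation functions of the vectors $\Psi^{m,k}_s$ are given by \eqref{eq:H}, for every $m\geq1$.

For large $m$, the levels $0,1,2,3$ of $C_{\C^m}$ have dimensions $1,1,2,3$. So for generic $k$ it is a minimal module for the algebra of Theorem \ref{thm:curves} (1), and $\Psi_s^{m,k}$ is the image of $\Psi_s$. These parameters are Zariski dense, and the proposition follows.
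\end{proof}

By the same density, the constants of $W$ are $\widehat\sN$ and $\widehat\sC$ identically.

\begin{lemma}\label{lem:good}
At a good point with $\kappa\geq0$, the vector $W$ is regular and is a non-zero multiple of $W^4$. If $\W_{c,\lambda}$ is unitary, then $W$ is a real vector. If moreover $h\in\{\frac12,1\}$ or $x\pm\theta\notin\Z$, then all $\Psi_s$ are regular and real.
\end{lemma}
\begin{proof}
We have $(\widehat\sC/\sC)^2=\widehat\sN/\sN$. This function is regular at the point, and it is non-zero there by \eqref{eq:Vircurve}.

In the unitary case, write $W=tu$ with $u$ real. If $\lambda\neq0$, then $\widehat\sC$ is a non-zero real number, so $t$ is real. If $\lambda=0$, then \eqref{eq:NC} gives $\widehat\sN\geq0$ at the nearby real points with $\lambda\neq0$. Hence $t^2(u,u)=\widehat\sN\geq0$, and $t$ is again real.

The last assertion follows from \eqref{eq:rec}, because $p_s\neq0$ for $s\geq4$.
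\end{proof}

\subsection{Free field realization}
The vectors $\Psi_s$ can have poles at the parameters that we want to prove unitary. We therefore use
\begin{equation}\label{eq:LX}
L=\frac{p_2}{2\kappa}\Psi_2,\qquad X=p_2p_4\Psi_4=2\kappa W+X_0,
\end{equation}
where $X_0$ is a Virasoro descendant of $\vac$. As in \cite{CGN}, we prove an identity in a free field realization at generic level and carry it to the special levels by continuity.

Let $\pi$ be the Heisenberg vertex algebra generated by $J$ with $J(z_1)J(z_2)\sim-\kappa(z_1-z_2)^{-2}$. For $\kappa>0$ it is unitary and $J$ is a real vector.

\begin{proposition}\label{prop:shift}
There is a differential polynomial $Q$ in $J$ and $L$, of degree at most one in $L$ and with coefficients in $\mathbb Q[x,\kappa]$, with the following property. The correlation functions of $L$ and $X$ at $(x+2,\kappa)$ equal those of
\[
L^+=L-\frac1{2\kappa}\bigl({:}JJ{:}+(x+1)\partial J\bigr),\qquad X^+=X+Q
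\]
in $\pi\otimes\Wev(c,\lambda)$ at $(x,\kappa)$. Moreover, the correlation functions of $L$ and $X$ are regular for all $x\in\C$ and $\kappa\neq0$.
\end{proposition}
\begin{proof}
For generic $k$, the Miura map identifies $\W^k(\so_{2n})$ with the joint kernel of the screening operators in $\pi^{\otimes n}$. Its generator of weight $n$, which is odd under $\Z_2$, is
\[
\phi_n=(\partial+J_1)\cdots(\partial+J_n)\vac,
\]
see \cite{LF} and \cite[Section 3]{Pr}. For $n\geq5$ the odd part has dimensions $1,1,2,3$ at levels $0,1,2,3$. So it is a minimal module of weight $h=n$ for the algebra of Theorem \ref{thm:curves} (3).

In $\pi\otimes\pi^{\otimes n}$ we have $\phi_{n+1}=(\partial+J)\phi_n$. Put $x=2n-1$ and $\epsilon=z_1-z_2$. The bilocal fields $\Psi$ of $\phi_n$ and $\Psi^+$ of $\phi_{n+1}$ are then related by
\[
-p_0\,\epsilon^{-x-3}\Psi^+(z_1,z_2)=\bigl(\partial_{z_1}+J(z_1)\bigr)\bigl(\partial_{z_2}+J(z_2)\bigr)\,\epsilon^{-x-1}\Psi(z_1,z_2).
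\]
Comparing coefficients, we find
\[
p_0\Psi_2^+=p_2\Psi_2-{:}JJ{:}-(x+1)\partial J,\qquad p_0\Psi_4^+=p_4\Psi_4+Q'.
\]
Here $Q'$ is a differential polynomial in $J$ and $\Psi_2$ over $\mathbb Q[x]$, of degree at most one in $\Psi_2$. The substitution $x\mapsto x+2$ turns $p_s$ into $p_{s-2}$. So the first claim holds with $Q=p_2Q'$ on a Zariski dense set of parameters, and hence identically.

By \eqref{eq:H} and $p_2/m=\theta(1-x-\theta)$, the correlation functions of $L$ and $X$ are regular when $\kappa\neq0$ and $x\pm\theta\notin\Z_{>0}$. Every point with $\kappa\neq0$ is reached from such a point by repeating $x\mapsto x+2$. This proves the second claim.
\end{proof}

\section{Positivity of the Kauffman polynomial}\label{sec:Kauffman}

\subsection{The Kauffman polynomial}
Let $q=e^{\pi i\theta}$ and $\rho=q^{m-1}=e^{-\pi ix}$. Denote by $\Lambda$ the Kauffman invariant of framed unoriented links, with $\Lambda(\emptyset)=1$. In terms of a crossing $\sigma$ and the cap-cup tangle $e$, its skein relations are
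\[
\sigma-\sigma^{-1}=(q-q^{-1})(1-e),\qquad\sigma e=\rho^{-1}e,\qquad e^2=de,\qquad
d=1-\frac{\sin\pi x}{\sin\pi\theta}.
\]
Note that $d\neq0$ if $x\pm\theta\notin\Z$.

Consider a path of configurations of $2N$ points in $\C$. Suppose that at the start the points collide in the pairs of $D_0$, and at the end in the pairs of a matching $D$, in both cases along the real direction. The points trace out a link $\mathcal L\subset\C\times\R$, which we frame by the imaginary direction. Let $\xi$ be the solution of \eqref{eq:KZ} with leading term $\prod_{D_0}|z_i-z_j|^{-x}D_0$ at the start. Let $\eta_D$ be the solution with leading term $\prod_D|z_i-z_j|^xD$ at the end. Then $(\xi,\eta_D)$ is the unnormalized framed Kontsevich integral of $\mathcal L$ in the weight system of $\so_m$.

\begin{theorem}[Le--Murakami \cite{LM1,LM2}]\label{thm:LM}
If $x\pm\theta\notin\Z$ and $\theta\notin\Z$, then
\[
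(\xi,\eta_D)=(m/d)^N\Lambda(\mathcal L).
\]
\end{theorem}

In \cite{LM1,LM2} this is an identity of power series in $\theta$ for integer $m$. The coefficients are polynomial in $m$. The left-hand side is holomorphic in $(\theta,m)$ on the connected set $x\pm\theta\notin\Z\setminus\{0\}$, which contains $\theta=0$. So the identity holds in the stated form.

We call a framed tangle in a half-space \emph{elementary} if it is obtained by braiding the $2r$ ends of $r$ cups. Let $\overline T$ be the mirror image of $T$ in the boundary plane. We say that $\Lambda$ is \emph{reflection positive} if $d>0$ and, for every $r$, the matrix $\Lambda(\overline T\cup T')$ indexed by elementary tangles is positive semidefinite.

\subsection{Reflection positivity}
We need the following continuation principle, which goes back to Calabi \cite{Ca}.

\begin{lemma}\label{lem:Calabi}
Let $\Omega$ be a connected and simply connected complex manifold. Let $\mathcal K(z,z')$ be a function on $\Omega\times\Omega$, antiholomorphic in $z$ and holomorphic in $z'$. If $\mathcal K$ is a positive semidefinite kernel on a non-empty open subset, then it is so on $\Omega$.
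\end{lemma}
\begin{proof}
On the open subset, $\mathcal K(z,z')=(v(z),v(z'))$ for a holomorphic map $v$ to a Hilbert space. The squared norms of the Taylor coefficients of $v$ at $z$ are Taylor coefficients of $\mathcal K$ at $(z,z)$. So the Taylor series of $v$ converge on polydiscs of locally uniform size, and $v$ continues along every path. The formula for $\mathcal K$ persists by the identity theorem.
\end{proof}

Write $z^*=-\bar z$. Let $\Omega_r$ be the universal cover of the space of $2r$ distinct ordered points in the half-plane $\re z>0$. Fix a base point at which the $\epsilon_i$ are small and positive and $\frac12>|z_2-\frac12|>\dots>|z_{2r}-\frac12|$. Near it, define
\[
\mathcal K(z,z')=H_{2r}(z_1^*,\dots,z_{2r}^*,z'_1,\dots,z'_{2r}).
\]

\begin{theorem}\label{thm:RP}
Suppose that $\W_{c,\lambda}$ is unitary at a good point with $\kappa>0$ and $x\pm\theta\notin\Z$. Then $\Lambda$ is reflection positive.
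\end{theorem}
\begin{proof}
Replacing $\theta$ by $1-\theta$ does not change $\Lambda$, so we may assume $0<\re\theta\leq\frac12$. By Lemma \ref{lem:good}, formula \eqref{eq:H} specializes to our point. The points $z_i^*$ and $z'_j$ never meet, so $\mathcal K$ continues to $\Omega_r\times\Omega_r$.

\emph{Step 1: $\mathcal K$ is positive semidefinite.}
Let $u_i$ and $u_i'$ be real homogeneous vectors. Let $\frac12>|y_1|>\dots>|y_r|$, and likewise for $y'$. By associativity,
\[
(-1)^{\sum_i\wt u_i}\Bigl\langle\prod_iu_i\bigl(-\tfrac12-\bar y_i\bigr)\prod_iu'_i\bigl(\tfrac12+y'_i\bigr)\Bigr\rangle
\]
is the sum of a convergent series in $\bar y$ and $y'$. This series is the pairing \eqref{eq:line} of $(-1)^{L_0}\prod_iY(u_i,\bar y_i)\vac$ with $(-1)^{L_0}\prod_iY(u'_i,y'_i)\vac$. The coefficients of these two series are real vectors. Hence the function is a positive semidefinite kernel in $(u,y)$ and $(u',y')$.

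We apply this to the real vectors $\Psi_s$. The sign is supplied by $(z_1^*-z_2^*)^s=(-1)^s\bar\epsilon_1^{\,s}$. Summing over $s$ shows that $\mathcal K$ is positive semidefinite near the base point. By Lemma \ref{lem:Calabi} it is so on $\Omega_r$.

\emph{Step 2: the boundary limit.}
Take a path from the base point to the configuration $\{\delta+i,\delta+2i,\dots,\delta+2ri\}$, in any order. It defines a point $z_T(\delta)\in\Omega_r$ and an elementary tangle $T$, and every elementary tangle arises in this way. We study $\mathcal K(z_T(\delta),z_{T'}(\delta))$ as $\delta\to0^+$. In this limit the $4r$ points collide in mirror pairs. Let $D$ be the corresponding matching. Write $\delta_j$, $t_j$, $e_j$ for the difference and the operators attached to its $j$-th pair.

Near the limit, the first equation in \eqref{eq:KZ} has logarithmic poles along $\delta_j=0$, with commuting constant residues $-\theta t_j$. The residue is $-x$ on $\Img e_j$, and it has eigenvalues $\pm\theta$ on the complement $\Ker e_j$. Since $x\pm\theta\notin\Z$, the system splits holomorphically into subsystems indexed by the subsets $I\subset\{1,\dots,2r\}$. Along $\delta_j=0$, the $I$-th subsystem lies in $\Ker e_j$ if $j\in I$, and in $\Img e_j$ otherwise.

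The function $\Pf$ has a simple pole along $\delta_j=0$, with residue in $\Img e_j=(\Ker e_j)^\perp$. Hence the pairing of $\Pf$ with a solution of the $I$-th subsystem is
\[
O\Bigl(\delta^{-(1+x)(2r-|I|)-|I|\re\theta}\,|\log\delta|^{2r}\Bigr).
\]
By \eqref{eq:range} we have $1+x>\re\theta$. So the terms with $I\neq\emptyset$ are $o(\delta^{-2r(1+x)})$.

The subsystem with $I=\emptyset$ is spanned by the solution with leading term $(2\delta)^{-2rx}D$. The coefficient of this solution in $\xi$ is $m^{-2r}(\xi,\eta_D)$. Therefore
\[
\lim_{\delta\to0}(2\delta)^{2r(1+x)}(\xi,\Pf)=\sgn(D)\,(\xi,\eta_D)=\sgn(D)\,(m/d)^{2r}\Lambda(\overline T\cup T'),
\]
by Theorem \ref{thm:LM}.

Let $E=\prod_{i\leq r}\epsilon_i^{1+x}$ on $\Omega_r$, with the branch that is positive at the base point. Formula \eqref{eq:H} reads
\[
\mathcal K(z,z')=(-1)^rm^{-2r}\,\overline{E(z)}E(z')\,(\xi,\Pf).
\]
Moreover $\sgn(D)=(-1)^r\sgn(T)\sgn(T')$, where $\sgn(T)$ is the sign of the final order of the points. Put $b_T=\sgn(T)E(z_T(\delta))$. This is a non-zero number independent of $\delta$, and
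\begin{equation}\label{eq:limit}
\lim_{\delta\to0}(2\delta)^{2r(1+x)}\,\mathcal K\bigl(z_T(\delta),z_{T'}(\delta)\bigr)=\overline{b_T}\,b_{T'}\,d^{-2r}\Lambda(\overline T\cup T').
\end{equation}
By Step 1 this matrix is positive semidefinite. For $r=1$ and $T=T'$ we get $d^{-1}>0$, and the theorem follows.
\end{proof}

The same argument settles the two lines on which $\kappa=0$.

\begin{proposition}\label{prop:free}
If $\W_{c,\lambda}$ is unitary at a good point with $h\in\{\frac12,1\}$, then $m=c/h$ is an integer.
\end{proposition}
\begin{proof}
For large integer $m$, the multiplicity space of $\C^m$ in $F(m)$ or $H(m)$ is a minimal module for the orbifold in Lemma \ref{lem:limits}. By Lemma \ref{lem:minimal} and Wick's theorem,
\[
H_r=m^{-r}\prod_i\epsilon_i^{2h}\sum_D\sgn(D)^{2h}\,(D_0,D)\prod_{\{i<j\}\in D}(z_i-z_j)^{-2h}.
\]
Both sides are rational in $m$, so this holds at every good point of the line. Step 1 above applies unchanged. The limit \eqref{eq:limit} now shows that the form on $\mathcal B_r$ is positive semidefinite for all $r$.

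For $g\in S_r$, let $D_g$ be the matching with pairs $\{i,r+g(i)\}$. The vector $\sum_g\sgn(g)D_g$ has norm $r!\,m(m-1)\cdots(m-r+1)$. This is non-negative for all $r$ only if $m\in\Z_{\geq0}$.
\end{proof}

\subsection{Positive Markov traces}
Let $\mathrm{BMW}_r$ be the Birman--Murakami--Wenzl algebra of $(r,r)$-tangles, with generators $\sigma_i$ and $e_i$. Let $\tr$ be the value of $\Lambda$ on the closure, so that $\tr(1)=d^r$. In this subsection we assume that $\Lambda$ is reflection positive, that $x$ is real, and that
\[
\kappa>0,\qquad \re\theta\leq\tfrac12,\qquad x\notin\Z,\qquad x\pm\theta\notin\Z.
\]

\begin{lemma}\label{lem:theta}
The number $\theta$ is real.
\end{lemma}
\begin{proof}
Suppose not. Then $|q|\neq1=|\rho|$, and $\sigma\in\mathrm{BMW}_2$ has the distinct eigenvalues $\rho^{-1},q,-q^{-1}$. Thus
\[
\tr(\sigma^j)=\rho^{-j}+d_+q^j+d_-(-q)^{-j},\qquad 1+d_++d_-=d^2.
\]
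Bending $\sigma^j$ gives an elementary tangle, so the matrix $\tr(\sigma^{j-i})$ is positive semidefinite. Hence $\tr(\sigma^j)$ is bounded on $\Z$, which forces $d_\pm=0$. Then $d=1$ and $x\in\Z$, a contradiction.
\end{proof}

Now $|q|=|\rho|=1$, and reflection defines a $*$-structure on $\mathrm{BMW}_r$. Elementary tangles span the skein space, so $\tr(y^*y)\geq0$ for all $y$. The quotient of $\mathrm{BMW}_r$ by the radical of $\tr$ is therefore a $C^*$-algebra with a positive trace. In particular,
\begin{equation}\label{eq:C*}
\text{idempotents have trace $\geq0$, and nilpotent elements have trace $0$.}
\end{equation}

Put $\ell=1/\theta\geq2$ and
\[
[t]=\frac{\sin(\pi t/\ell)}{\sin(\pi/\ell)},\qquad\{t\}=\cos(\pi t/\ell).
\]
Write $x\equiv-a/\ell$ modulo $2$, so that $\rho=q^a$ and $d=1+[a]$. The idempotent $1-e/d$ gives $d\geq1$. We may thus assume $0<a<\ell$. Let $b=\ell-a$. Our assumptions give $a,b\neq1$. The elements $-\sigma_i$ satisfy the skein relations with parameters $(\bar q,\bar q^{\,b})$, with the same trace. So every conclusion about $(a,b)$ also holds for $(b,a)$.

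We recall the following facts from \cite[Section 5]{We} and \cite{BB}. For generic parameters, each standard tableau of shape $\nu$ gives a minimal idempotent of $\mathrm{BMW}_{|\nu|}$. Its trace is
\begin{equation}\label{eq:Wenzl}
Q_\nu=\prod_{(i,i)\in\nu}\frac{[a+\nu_i-\nu'_i]+[h_{ii}]}{[h_{ii}]}\prod_{(i,j)\in\nu,\ i\neq j}\frac{[a+d_{ij}]}{[h_{ij}]}.
\end{equation}
Here $h_{ij}$ is the hook length, $d_{ij}=\nu_i+\nu_j-i-j+1$ for $i<j$, and $d_{ij}=-\nu'_i-\nu'_j+i+j-1$ for $i>j$.

The idempotent is built box by box from spectral projections of the Jucys--Murphy elements. At a given shape, their eigenvalues are $q^{2t'}$ for the contents $t'$ of addable boxes, and $\rho^{-2}q^{-2t''}$ for the contents $t''$ of removable boxes. So adding a box of content $t$ introduces only the denominators
\begin{equation}\label{eq:den}
[t-t']\quad(t'\neq t),\qquad[a+t+t''].
\end{equation}
If none of these vanishes along some tableau of shape $\nu$, then $Q_\nu\geq0$ by \eqref{eq:C*}.

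\begin{lemma}\label{lem:column}
If $a\notin\Z$ and $\ell\geq\lceil a\rceil+1$, then $b=1+2(\lceil a\rceil-a)$.
\end{lemma}
\begin{proof}
Put $u=a+1$, $j=\lceil u\rceil$ and $f=j-u\in(0,1)$. We must show that $\ell=u+2f$. Let $E_i$ be the idempotent of the column of length $i$, and let $Q_i$ be its trace. By \eqref{eq:Wenzl},
\[
\frac{Q_{i+1}}{Q_i}=\frac{[u-i]\,\{i+1-\frac u2\}}{[i+1]\,\{i-\frac u2\}}.
\]
The step from $E_i$ to $E_{i+1}$ has the denominators $[i+1]$ and $[u-2i]$. For $1\leq i<j$ we have $0<|u-2i|<\ell$. So $E_1,\dots,E_{j-1}$ are regular and have positive trace, and $[j]E_j$ is regular.

If $\ell=j$, then $[j]E_j$ specializes to an element of square zero. Its trace is a positive multiple of $\{\frac u2+f\}\neq0$, contrary to \eqref{eq:C*}. Hence $\ell>j$. Now $E_j$ is regular and $Q_j$ has the sign of $\{\frac u2+f\}$, so $\ell\geq u+2f$. Suppose that $\ell>u+2f$. Then $Q_j>0$.

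If $\ell<j+1$, then $E_{j+1}$ is regular. The numbers $[u-j]$, $[j+1]$ and $\{j+1-\frac u2\}$ are all negative. So $Q_{j+1}<0$, which is impossible.

Let $\ell\geq j+1$. Closing the last strand of $E_j$ gives $(Q_j/Q_{j-1})E_{j-1}$. Therefore $E_j-(Q_{j-1}/Q_j)E_je_jE_j$ is an idempotent of $\mathrm{BMW}_{j+1}$, and its trace is $dQ_j-Q_{j-1}$. On the other hand,
\[
\frac{dQ_j}{Q_{j-1}}=\frac{[1-f][u]}{[u+f]}\cdot\frac{\{\frac u2+f\}\{\frac u2-1\}}{\{\frac u2+f-1\}\{\frac u2\}},
\]
and all brackets here are positive. Both fractions are less than one, because
\begin{gather*}
[u+f]-[1-f][u]=[f][u+1]>0,\\
\{\tfrac u2+f-1\}\{\tfrac u2\}-\{\tfrac u2+f\}\{\tfrac u2-1\}=\sin\tfrac{\pi f}\ell\,\sin\tfrac\pi\ell>0.
\end{gather*}
This again contradicts \eqref{eq:C*}.
\end{proof}

\begin{proposition}\label{prop:list}
One of $(a,b)$ and $(b,a)$ appears in \eqref{eq:list}.
\end{proposition}
\begin{proof}
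Suppose first that one of the two numbers, say $a$, is less than $1$. Lemma \ref{lem:column} gives $\ell=3-a\in(2,3)$. Thus $d=1-[3]=2\cos\bigl(\pi(1-2/\ell)\bigr)$. The trace is positive on the Temperley--Lieb subalgebras, so Jones' theorem \cite{J1} gives $1-2/\ell=1/j$ with $j\geq4$. This is (iii).

Now let $a,b>1$. If both are integers, we have (i). If $b\in\Z$ and $a\notin\Z$, then Lemma \ref{lem:column} gives $b=2$ and $\lceil a\rceil-a=\frac12$. This is (ii).

It remains to treat $1<a\leq b$ with $a,b\notin\Z$. By \eqref{eq:Wenzl},
\begin{gather*}
Q_{(2,1)}=\frac{([a]+[3])[a+1][a-1]}{[3]},\qquad
Q_{(2,2)}=\frac{d\,([a]+[3])[a+2][a-2]}{[3][2]^2},\\
Q_{(3,1,1)}=\frac{([a]+[5])[a+2][a+1][a-1][a-2]}{[5][2]^2}.
\end{gather*}
For the first two shapes, the denominators \eqref{eq:den} are $[2]$, $[3]$, $[a]$ and $[a\pm1]$, up to sign. They are non-zero if $\ell\neq3$.

If $\ell<3$, then $-1<[3]<0$ and $[a]>1$, so $Q_{(2,1)}<0$. Hence $\ell\geq3$. Lemma \ref{lem:column} now applies to $a$ and gives $b<3$. If $a<2<b$, then $\ell>3$ and $[a+2]=[b-2]>0$, so $Q_{(2,2)}<0$. Hence $a$ and $b$ both lie in $(1,2)$ or both lie in $(2,3)$. Then Lemma \ref{lem:column} also applies to $b$, and the two equations give $a=b=\frac53$ or $a=b=\frac73$.

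In the second case $\ell=\frac{14}3$. For integers $t$ we have $[t]\neq0$ if $0<|t|<14$, and $[a+t]\neq0$ if $|t|<7$. So the idempotents of shape $(3,1,1)$ are regular. In $Q_{(3,1,1)}$ the factor $[5]$ is negative and all other factors are positive. This leaves only (iv).
\end{proof}

\section{Classification of the unitary quotients}\label{sec:proof}

We now prove Theorem \ref{thm:main}. If $\sN(c,\lambda)=0$, the theorem follows from Theorem \ref{thm:KL} and \eqref{eq:FQS}. So we assume $\sN\neq0$.

\subsection{Necessity}
Let $\W_{c,\lambda}$ be unitary. By Lemmas \ref{lem:reduce} and \ref{lem:real}, the pair $(c,\lambda)$ comes from a good point with $h\in\{\frac12,1\}$ or $\kappa>0$. In the first case, Proposition \ref{prop:free} gives (2).

Let $\kappa>0$, and choose $\theta$ with $\re\theta\leq\frac12$. Suppose that one of $x$, $x+\theta$, $x-\theta$ is an integer. Then $x>1$ by \eqref{eq:range}, and we obtain (3), after replacing $\theta$ by $1-\theta$ if necessary. Otherwise Theorem \ref{thm:RP}, Lemma \ref{lem:theta} and Proposition \ref{prop:list} show that $\theta=1/(a+b)$ and $x=2n-a\theta$, with $(a,b)$ as in (4). Since $x>-1$, we have $n\geq0$.

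\subsection{Sufficiency}
By Proposition \ref{prop:shift}, the correlation functions of $L$ and $X$ are defined for all $x\in\R$ and $\kappa>0$. We call $(x,\kappa)$ \emph{positive} if they are the correlation functions of real vectors of weights $2$ and $4$ in some unitary vertex operator algebra.

\begin{lemma}\label{lem:positive}
If $(x,\kappa)$ is positive, then so is $(x+2,\kappa)$. A good point with $\kappa>0$ is positive if and only if $\W_{c,\lambda}$ is unitary.
\end{lemma}
\begin{proof}
For the first claim, tensor the unitary algebra with $\pi$ and take the real vectors $L^+$ and $X^+$. At a good point, $L$ and $X$ generate $\W_{c,\lambda}$, by \eqref{eq:LX} and Lemma \ref{lem:good}. They are real if $\W_{c,\lambda}$ is unitary, and the converse implication is Lemma \ref{lem:transfer}.
\end{proof}

Case (2) of Theorem \ref{thm:main} is unitary by Lemma \ref{lem:limits}. In cases (3) and (4) the point is good. So by Lemma \ref{lem:positive}, the next proposition completes the proof.

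\begin{proposition}
The following points are positive:
\begin{enumerate}
\item $x\in\{-1,0\}$ with $\kappa>0$;
\item $x=\pm\theta$ with $0<\theta<1$;
\item $x=-a\theta$ and $\theta=1/(a+b)$, where $(a,b)$ or $(b,a)$ appears in \eqref{eq:list}.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Diagonal cosets.}
Let $m\geq1$ be an integer and $\theta=1/(k+m-1)$. The vectors in \eqref{eq:GKO} satisfy
\[
\sum_s\Psi^{m,k}_sz^s=\frac zm\,P\Bigl(\sum_i\psi_i(z)\psi_i\Bigr).
\]
Here $P$ is the spectral projection of $(V^k(\so_m)\otimes F(m))^{O(m)}$ onto the kernel of the diagonal Sugawara operator $L_0^{\mathrm{aff}}$. The other eigenvalues of $L_0^{\mathrm{aff}}$ on this space have the form $j+t\theta$ with $j\geq1$ and $t\geq0$. Hence the $\Psi^{m,k}_s$ are regular for all $\theta>0$, and they have real coefficients with respect to the compact real form. Their correlation functions are given by \eqref{eq:H}. It follows that $x=-(m-1)\theta$ is positive whenever $0<\theta<1$ and the simple quotient of $V^k(\so_m)$ is unitary.

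Taking $m=a+1$ and $k=b$ gives (i), and it gives (ii) with $a=2$. Taking $m=2$ gives $x=-\theta$. For $m=1$ the vectors $\Psi^{m,k}_s$ do not depend on $\theta$, so $x=0$ is positive for every $\kappa>0$.

\emph{Trivial points.}
For $k=0$, the operator $L_0^{\mathrm{aff}}$ acts as the conformal grading on the quotient $F(m)$. So the images of $\Psi^{m,0}_s$ vanish for $s>0$. Thus the correlation functions of $L$ and $X$ vanish at infinitely many points of the line $x=-1$, and hence on the whole line. They also vanish on the line $x=\theta$, by \eqref{eq:H} and \eqref{eq:LX}. Indeed, $p_2/m$ is regular there, and the form on $\mathcal B_r$ is zero because $m=0$. So both lines are positive.

\emph{Virasoro minimal models.}
In case (iii) we have $x=1-3\theta$ or $x=3\theta-2$. Accordingly $c=1-\frac6{j(j+1)}$ or $c=1-\frac6{j(j-1)}$. In both cases $K=0$, and so $\widehat\sN=0$. The correlation functions of $L$ and $W$ are regular at this point, since $c(5c+22)\neq0$. We claim that those which involve $W$ vanish.

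They are determined by the numbers $(W,v)$, where $v$ is a vector of weight four obtained from $\vac$ by modes of $L$ and $W$. Over $\C(h,c)$, let $v_0$ be the orthogonal projection of $v$ to the Virasoro descendants of $\vac$. It is regular at our point, and $v-v_0$ is a multiple of $W$. Therefore
\[
(W,v)^2=\widehat\sN\,\bigl((v,v)-(v_0,v_0)\bigr),
\]
which vanishes at our point. This proves the claim. So the vectors $L$ and $X_0$ of the simple Virasoro algebra have the required correlation functions, and this algebra is unitary.

\emph{Parafermions.}
In case (ii) with $b=2$, we have $\theta=\frac2{k+2}$ and $x=2\theta-1$, where $k=2a+2\geq5$ is an odd integer. Here $1<c<2$ and $\lambda$ is real and finite, so the point is good. It is positive by Lemmas \ref{lem:limits} and \ref{lem:positive}.

\emph{The exceptional point.}
In case (iv) we have $x=-\frac12$ and $\kappa=\frac{21}{100}$. This is a good point with $(c,\lambda)=(\frac87,\frac1{97})$. The parafermion point with $k=5$ has $(c,\lambda)=(\frac87,-\frac1{97})$. These values satisfy \eqref{eq:W24}, where both sides of the second equation equal $\frac{36}{49}$. By Theorem \ref{thm:KL} the two simple quotients are isomorphic. So the first is unitary, and the point is positive by Lemma \ref{lem:positive}.
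\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Truncation}
The curves of the orthosymplectic $Y$-algebras have the form $\sum_iN_i/\mu_i=1$ with $N_i\in\Z_{\geq0}$, see \cite{GR,Pr,CL2}. The classification shows that unitarity forces a relation of this form.

\begin{corollary}
Suppose that $\W_{c,\lambda}$ is unitary and is not in case \textup{(1)} or \textup{(2)} of Theorem \ref{thm:main}. Then
\[
\frac{N_1}{\mu_1}+\frac{N_2}{\mu_2}+\frac{N_3}{\mu_3}=1
\]
for some $N_1,N_2,N_3\in\Z_{\geq0}$.
\end{corollary}
\begin{proof}
The relation reads $x=N_3-N_1\theta-N_2(1-\theta)$, so it is equivalent to $x\in\Z+\Z\theta$. This is clear in case (3), and in case (4) when $a$ or $b$ is an integer. In (iii) we have $x\equiv\mp3\theta$ modulo $\Z$, and in (iv) we have $x\equiv-5\theta$ modulo $\Z$.
\end{proof}

\end{document}
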